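\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Adm}{\operatorname{Adm}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\pr}{\operatorname{proj}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cB}{\mathcal{B}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{CM}{Converse to Mazur's Inequality over a Finite Field}
\newtheorem*{MT}{Theorem}
\newtheorem*{GT}{Gashi's Theorem}

\numberwithin{equation}{section}

\begin{document}

\title{A converse to Mazur's inequality over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{}

We prove a converse to Mazur's inequality for every quasi-split group and every \emph{finite} residue field. Let $F$ be a $p$-adic field with uniformizer $\pi$. Write $L$ for its completed maximal unramified extension and $\sigma$ for the Frobenius of $L/F$. Fix $s\geq 1$, and let $E\subset L$ be the extension of $F$ of degree $s$. The known converses concern $\sigma$-conjugacy classes in $G(L)$. Ours concerns the much smaller classes $\{g^{-1}b\sigma(g): g\in G(E)\}$.

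Let $G$ be a quasi-split connected reductive group over $F$, with a Borel subgroup $B$ and a maximal torus $T\subset B$. Let $X$ be the quotient of $T(E)$ by its parahoric subgroup, let $\pi^\lambda\in T(E)$ represent $\lambda\in X$, and put $\mathfrak a=X\otimes\mathbb R$. In the building of $G(E)$, fix a $\sigma$-invariant special vertex $o$ of the apartment of $T$, with parahoric subgroup $K$. We take $o$ as origin and let $\pi^\lambda$ act as the translation $t^\lambda$. The walls are then the hyperplanes $\langle\alpha,\cdot\rangle=n$, where $n\in\mathbb Z$ and $\alpha$ runs over a reduced root system $\Sigma$. Let $W$ be its Weyl group, $\Delta$ its set of simple roots, and $Q^\vee\subset X$ its coroot lattice. The Iwahori--Weyl group is $X\rtimes W$ (cf.~\cite{Tits}, \cite{Ric}). If $G$ is split, then $X=X_*T$, the system $\Sigma$ is the usual root system, and we may take $K=G(\mathcal O_E)$.

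For a standard Levi subgroup $M$ we have $W_M$, $\Delta_M$, $Q_M^\vee$, and the Kottwitz homomorphism $w_M:M(E)\to X_M=X/Q^\vee_M$. Let $\ba$ be the alcove at $o$ in the dominant chamber and $I$ its Iwahori subgroup. For dominant $\mu\in X$ put
\begin{gather*}
P_\mu=\{\lambda\in\mu+Q^\vee:\lambda\in\Conv(W\mu)\},\qquad
K_{\leq\mu}=\bigcup_{\lambda\in P_\mu}K\pi^\lambda K,\\
\Adm(\mu)=\{x\in X\rtimes W: x\leq t^{w\mu}\textrm{ for some }w\in W\}.
\end{gather*}
One has $I\Adm(\mu)I\subset K_{\leq\mu}$ (cf.~\cite{KR00}). If $\mu$ is minuscule for $\Sigma$, then $K_{\leq\mu}=K\pi^\mu K$. We write $\lambda^\diamond\in\mathfrak a$ for the average of the $\sigma$-orbit of $\lambda$.

Now let $b\in G(E)$. Its Newton homomorphism $\nu$ is defined over $E$ and satisfies $\sigma(\nu)=b^{-1}\nu b$ (cf.~\cite{Kot85}, \S4). After a $\sigma$-conjugation in $G(E)$ we may, and do, assume that $\nu$ is a dominant element of $\mathfrak a$. Then $\sigma(\nu)$ is dominant and conjugate to $\nu$, hence equal to it. So the centralizer $M$ of $\nu$ is defined over $F$, and $b$ is a basic element of $M(E)$. We will use two standard descriptions of $\nu$ (cf.~\cite{Kot85}, \cite{RR}). It is the average, over $W_M$ and $\sigma$, of any lift of $w_M(b)$ to $X$. It is also the limit of $\lambda_n/n$, where $\lambda_n$ is dominant and $b\sigma(b)\cdots\sigma^{n-1}(b)\in K\pi^{\lambda_n}K$.

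We say that $(b,\mu)$ \emph{satisfies Mazur's inequality} if
\[
w_G(b)-\mu\in(\sigma-1)X_G\quad\textrm{and}\quad
\mu^\diamond-\nu=\sum_{\alpha\in\Delta}c_\alpha\alpha^\vee\textrm{ with all }c_\alpha\geq0 .
\]
When $G$ splits over $E$, this says exactly that $b\in B(G,\mu)$. For such a pair put
\[
\Delta_+=\{\alpha\in\Delta:c_\alpha>0\},\qquad
\Delta_0=\{\alpha\in\Delta_M:c_\alpha=0\}.
\]
For $\alpha\in\Delta_0$ we have $0\leq\langle\alpha,\mu^\diamond\rangle=\sum_{\beta\neq\alpha}c_\beta\langle\alpha,\beta^\vee\rangle\leq0$. Since $\Delta_0$ is $\sigma$-stable, it is therefore orthogonal to $\mu$ and to $\Delta_+$. Let $H\supset M$ be the Levi subgroup with simple roots $\Delta_+\sqcup\Delta_0$, and let $H_{\rm ad}=H_+\times M_0$ be the corresponding decomposition. Our main result is the following.

\begin{CM}
The $\sigma$-conjugacy class of $b$ in $G(E)$ meets $K_{\leq\mu}$ if and only if
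\begin{enumerate}
\item[$(i)$] $(b,\mu)$ satisfies Mazur's inequality, and
\item[$(ii)$] $b$ is $\sigma$-conjugate in $M(E)$ to an element $b'$ such that $w_H(b')=\mu$ and $b'$ fixes the base vertex of the building of $M_0(E)$.
\end{enumerate}
If $\Delta_0$ is empty, then $(ii)$ follows from $(i)$.
\end{CM}

There is no hypothesis on $p$, on $s$, or on the Dynkin diagram. The only obstruction beyond Mazur's inequality lies in the factor $M_0$, on which the Hodge and Newton points are both trivial. This factor is absent when all $c_\alpha$ are positive, which is the Hodge--Newton irreducible case. In particular it is absent when $b$ is basic in $G$ and $\mu$ is nonzero in each $F$-simple factor of $G_{\rm ad}$. For minuscule $\mu$ and hyperspecial $K$, the result says exactly which of the twisted orbital integrals of $1_{K\pi^\mu K}$ considered in \cite{Kot84} are nonzero.

When $M_0$ is absent we prove more.

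\begin{MT}
If $(b,\mu)$ satisfies Mazur's inequality and $\Delta_0$ is empty, then the $\sigma$-conjugacy class of $b$ in $G(E)$ meets $I\Adm(\mu)I$. Thus, at every parahoric level, the union $X(\mu,b)$ of affine Deligne--Lusztig varieties has a point over the residue field of $E$.
\end{MT}

Over $L$, the converse is due to Kottwitz and Rapoport \cite{KR03} for $GL_n$ and $GSp_{2n}$, to Leigh \cite{Lei} for split classical groups, to Wintenberger \cite{Win} for minuscule $\mu$, and to Gashi \cite{Gas} for all unramified groups. He \cite{He} proved the statement about $X(\mu,b)$ over $L$ for general groups and parahoric levels. These results do not provide a point over a prescribed finite field. Fontaine and Rapoport \cite{FR} gave another proof for $GL_n$, and remarked that the theorem does not extend as it stands to residue fields which are not algebraically closed. Cornut \cite{Cor} carried their method over to other groups, where it yields points of the building but not special vertices.

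Over $L$, condition $(ii)$ is automatic, and a class meets $K_{\leq\mu}$ exactly when it meets $K\pi^\mu K$. So for $E=L$ our statement would be that of \cite{Lei} and \cite{Gas}. Section~\ref{single} shows that neither simplification is available over any finite field, however large. We do not treat groups which are not quasi-split. Nor do we determine, in general, which individual double cosets in $K_{\leq\mu}$ are met.

The proof uses the following statement about root systems. It is Theorem~1.2 of \cite{Gas}, and was proven in \cite{Lei} for the classical types.

\begin{GT}
Let $\mu$ be a dominant coweight of a reduced root system, let $\Delta_M$ be a set of simple roots, and let $z\in\mu+Q^\vee$. If the average of $W_Mz$ lies in $\Conv(W\mu)$, then $z+Q_M^\vee$ meets $P_\mu$.
\end{GT}

We first check that $(i)$ and $(ii)$ are necessary. Let $MN$ be the standard parabolic subgroup with Levi subgroup $M$, and suppose that $g^{-1}b\sigma(g)\in K_{\leq\mu}$. Write $g\in mN(E)K$ with $m\in M(E)$, and put $b'=m^{-1}b\sigma(m)$. Then $b'N(E)$ meets $K_{\leq\mu}$. Write $b'\in K_M\pi^\lambda K_M$, where $K_M=K\cap M(E)$. Then $\pi^\lambda N(E)$ meets $K_{\leq\mu}$, so $\lambda\in P_\mu$ by \cite{BT}, 4.4.4. For each $w\in W_M$, the difference $\mu-w\lambda$ is thus a sum of simple coroots. Averaging over $w$ and $\sigma$ gives $(i)$, and shows that $\alpha^\vee$ occurs in no $\mu-w\lambda$ when $c_\alpha=0$. Taking $w=1$ gives $w_H(b')=\mu$. Comparing $w=1$ with $w=s_\alpha$ gives $\langle\alpha,\lambda\rangle=0$ for $\alpha\in\Delta_0$. This proves $(ii)$.

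Next, $(i)$ always allows us to arrange that $w_H(b)=\mu$. Indeed, $\sigma$-conjugation by $\pi^\eta$ adds $(\sigma-1)\eta$ to $w_M(b)$, so we may assume that $w_M(b)=\mu-\sum n_\alpha\alpha^\vee$ with $n_\alpha\in\mathbb Z$. For $\alpha\notin\Delta_H$, the average of the $n_\beta$ over the $\sigma$-orbit of $\alpha$ is $c_\alpha=0$. Hence $\sum_{\alpha\notin\Delta_H}n_\alpha\alpha^\vee$ lies in $(\sigma-1)Q^\vee$ and can be removed. In particular $(i)$ implies $(ii)$ when $\Delta_0$ is empty.

We now reduce what remains to a statement about alcoves. Let $\Phi=b\sigma$, an automorphism of the building of $G(E)$, and let $\delta$ be the Weyl distance. Call a pair of alcoves $(\bc,\bc')$ \emph{admissible} if $\delta(\bc,\bc')\leq\delta(\bd,\bd+\mu)$ for some alcove $\bd$ of the apartment. This notion does not depend on $o$. Suppose that $w_G(b)=\mu$, and let $\tau\in X\rtimes W$ be the element of length zero with the same image as $\mu$ in $X_G$. Every alcove is of the form $\bc=g\ba$ with $g\in G_{\rm sc}(E)$, and
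\[
g^{-1}b\sigma(g)\in I\,\delta(\bc,\Phi\bc)\tau\,I .
\]
So $(\bc,\Phi\bc)$ is admissible exactly when $g^{-1}b\sigma(g)\in I\Adm(\mu)I$. We will prove:
\begin{quote}
$(*)$ If $w_G(b)=\mu$ and all $c_\alpha$ are positive, then $(\bc,\Phi\bc)$ is admissible for some alcove $\bc$.
\end{quote}

To see that this suffices, assume $(i)$ and $(ii)$, replace $b$ by $b'$, and apply $(*)$ to $H_+$. After a $\sigma$-conjugation by an element of $(H_+)_{\rm sc}(E)$, the image of $b$ in $H_+(E)$ lies in an admissible double coset. We still have $w_H(b)=\mu$, and $b$ still fixes the base vertex for $M_0$. Hence $b\in K_H\pi^\lambda K_H$ with $\lambda\in(\mu+Q_H^\vee)\cap\Conv(W_H\mu)\subset P_\mu$. This proves the main result. If $\Delta_0$ is empty, then $b\in IxI$ with $x\leq t^{w\mu}$ in the Bruhat order of $H$, for some $w\in W_H$. For a reflection $r$, one has $y<ry$ exactly when the wall of $r$ does not separate $\ba$ from $y\ba$. So $x\leq t^{w\mu}$ in the Bruhat order of $G$ as well, which proves the Theorem.

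The proof of $(*)$ runs as follows. Over $L$ one would use Lang's theorem to bring $b$ into the normalizer of $T$. Over $E$ this is impossible, and we use instead a congruence modulo $p$ in finite buildings (Section~\ref{count}). We refine Gashi's theorem (Section~\ref{coweight}) so that the congruence can be applied in the building of $M$. This produces a special vertex, possibly of the wrong type, which $\Phi$ moves by at most $\mu$ (Section~\ref{vertex}). A second application of the congruence produces the required alcove at that vertex (Section~\ref{alcove}).

\section{A counting lemma}\label{count}

The next lemma counts, modulo $p$, the points of a twisted form of a compactified Deligne--Lusztig variety. Its proof is a computation in the $0$-Hecke algebra of \cite{Nor}. It applies to every finite residue in the building of a reductive group over $E$, since a panel of such a building lies in $1+p^a$ alcoves with $a\geq1$.

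\begin{lem}\label{modp}
Let $R$ be a finite building of type $(W_J,J)$ in which the number of chambers on each panel is congruent to $1$ modulo $p$. Let $\Psi$ be an automorphism of $R$, inducing the permutation $\theta$ of $J$. Let $s_1,\ldots,s_r$ be a sequence in $J$ which meets every $\theta$-orbit. Consider the sequences of chambers $(\bc_0,\ldots,\bc_r)$ such that $\bc_{i-1}$ and $\bc_i$ are equal or $s_i$-adjacent for each $i$, and $\bc_r=\Psi\bc_0$. Their number is congruent to $1$ modulo $p$. In particular, such a sequence exists.
\end{lem}

\begin{proof}
On the space of $\mathbb F_p$-valued functions on the chambers, define
\[
(T_vf)(\bc)=\sum_{\delta(\bc,\bd)=v}f(\bd),\qquad e_s=1+T_s,\qquad(\Psi_*f)(\bc)=f(\Psi^{-1}\bc),
\]
for $v\in W_J$ and $s\in J$. The number in question reduces to the trace of $A=e_{s_1}\cdots e_{s_r}\Psi_*$.

We have $T_vT_s=T_{vs}$ if $vs>v$, and $T_s^2=-T_s$ by the hypothesis on panels. So $T_ve_s$ equals $T_v+T_{vs}$ if $vs>v$, and is zero otherwise. If $D\subset W_J$ is closed downward in the Bruhat order, it follows that
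\[
\Bigl(\sum_{v\in D}T_v\Bigr)e_s=\sum_{v\in D\cup Ds}T_v ,
\]
and $D\cup Ds$ is again closed downward. By induction, the product of the $e_s$ along any word is $\sum T_v$, where $v$ runs over the set of products of subwords.

Since $\Psi_*e_s=e_{\theta s}\Psi_*$, the operator $A^N\Psi_*^{-N}$ is such a product. Its word is the concatenation of the words $(\theta^js_1,\ldots,\theta^js_r)$ for $0\leq j<N$. For large $N$, this contains a reduced word for every element of $W_J$ as a subword. Then $A^N=(\sum_{v\in W_J}T_v)\Psi_*^N$ sends every function to a constant. Thus $A$ is nilpotent modulo the constants. It fixes the constants, so its trace is $1$.
\end{proof}

\section{The choice of a coweight}\label{coweight}

In this section we assume the hypotheses of $(*)$. By a \emph{factor} of $M$ we mean the union $C$ of a $\sigma$-orbit of connected components of $\Delta_M$. We call $C$ \emph{linear} if each of these components is of type $A$ and is fixed pointwise by every power of $\sigma$ which preserves it.

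\begin{prop}\label{choice}
Let $z\in X$ lift $w_M(b)$. There is $\lambda\in P_\mu$ such that $\lambda-z\in Q_M^\vee+(\sigma-1)Q^\vee$ and every factor of $M$ orthogonal to $\lambda$ is linear.
\end{prop}

All the elements involved lie in $\mu+Q^\vee$. We may therefore work in the coweight lattice, and assume that $\sigma$ permutes the components of $\Delta$ transitively.

We begin by folding the root system. For a $\sigma$-orbit $O\subset\Delta$, let $a_O$ be the sum of the roots in $O$, doubled if $O$ contains two adjacent nodes. Let $a_O^\vee=(\alpha^\vee)^\diamond$ for $\alpha\in O$. These are the simple roots and coroots of an irreducible reduced root system $\bar\Sigma$ with Weyl group $W^\sigma$. The reflection in $a_O$ is the longest element $w_O$ of the group generated by the $s_\alpha$ with $\alpha\in O$. If the powers of $\sigma$ which preserve a component of $\Delta$ act trivially on it, then $\bar\Sigma$ has the type of that component. Otherwise the types are
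\[
A_{2m-1}\mapsto B_m,\quad A_{2m}\mapsto C_m,\quad D_n\mapsto C_{n-1},\quad E_6\mapsto F_4,
\]
and $D_4\mapsto G_2$ in the case of triality. The map $\lambda\mapsto\lambda^\diamond$ takes coweights to coweights. It takes $Q^\vee$ onto the coroot lattice of $\bar\Sigma$, with kernel $(\sigma-1)Q^\vee$. For a $\sigma$-stable set $C\subset\Delta$ we put $\bar C=\{a_O:O\subset C\}$. Let $\bar P$ be the analogue of $P_\mu$ for $\bar\Sigma$ and $\mu^\diamond$.

\begin{lem}\label{lift}
Every element of $\bar P$ is of the form $\lambda^\diamond$ with $\lambda\in P_\mu$.
\end{lem}

\begin{proof}
Recall that $P_\mu$ and $\bar P$ are the smallest saturated sets containing $\mu$ and $\mu^\diamond$ respectively (cf.~\cite{Hum}, 13.4). It is enough to show that the image of $P_\mu$ is saturated. It is stable under $W^\sigma$. For $\lambda\in P_\mu$ we can pass from $\lambda$ to $w_O\lambda$ inside $P_\mu$ by steps $\pm\alpha^\vee$ with $\alpha\in O$. The images of these steps are $\pm a_O^\vee$, so the image of $P_\mu$ contains the whole string from $\lambda^\diamond$ to $w_O\lambda^\diamond$.
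\end{proof}

The next lemma is taken from \cite{Gas} and \cite{GS}.

\begin{lem}\label{weak}
Let $\xi$ be a coweight of $\bar\Sigma$ such that $\mu^\diamond-\xi$ is a sum of simple coroots and $\langle\beta,\xi\rangle\geq-1$ for all positive $\beta\in\bar\Sigma$. Then $\xi\in\bar P$.
\end{lem}

\begin{proof}
This is clear if $\xi$ is dominant. Otherwise $\langle a,\xi\rangle=-1$ for some simple root $a$. Then $\langle a,\mu^\diamond-\xi\rangle>0$, so $a^\vee$ occurs in $\mu^\diamond-\xi$. Thus $s_a\xi=\xi+a^\vee$ satisfies the hypotheses, and we conclude by induction on the height of $\mu^\diamond-\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{choice}]
The average of $z^\diamond$ over the Weyl group of $\bar\Delta_M$ is $\nu$. It lies in $\Conv(W^\sigma\mu^\diamond)$, since it is dominant and all $c_\alpha\geq0$. By Gashi's theorem for $\bar\Sigma$, the coset $Z=z^\diamond+(Q_M^\vee)^\diamond$ meets $\bar P$. Let $\zeta\in Z$ be minuscule for $\bar\Delta_M$. It lies in the convex hull of the orbit of any element of $Z$ under the Weyl group of $\bar\Delta_M$, so $\zeta\in\bar P$. By Lemma~\ref{lift}, it is enough to find an element of $Z\cap\bar P$ which is not orthogonal to $\bar C$ for any nonlinear factor $C$.

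If $C$ is a nonlinear factor, then $\bar C$ contains a trivalent node of $\bar\Delta$, or both ends of a multiple bond, or, in the case $A_{2m}\mapsto C_m$, the long simple root. Inspection of the diagrams now gives three facts. There is at most one nonlinear factor $C$. The set $\bar C$ contains a long root $\gamma$ of $\bar\Sigma$, where all roots count as long in the simply laced case. Finally, $\bar\Delta\smallsetminus\bar C$ is a disjoint union of simply laced chains $a_1,\ldots,a_l$, in each of which only $a_1$ is adjacent to $\bar C$.

We are done unless such a $C$ exists and $\zeta$ is orthogonal to $\bar C$. In that case $\zeta-\nu$ is a combination of the coroots of $\bar\Delta_M\smallsetminus\bar C$. For one of the chains, define integers $x_0=0,x_1,\ldots,x_l$ by $\langle a_i,\zeta\rangle=x_{i-1}-x_i$. Divide them into batches, placing $x_{i-1}$ and $x_i$ together when $a_i\in\bar\Delta_M$. Since $a_1\notin\bar\Delta_M$, the entry $x_0$ is a batch by itself. The corresponding sequence for $\nu$ is obtained by averaging over batches. As $\nu$ is dominant, all these averages are at most $0$. The entries of a batch are integers which differ by at most one, so all $x_i\leq0$. We can therefore make the sequence nonincreasing by permuting $x_1,\ldots,x_l$, that is, by reflections in $a_2,\ldots,a_l$.

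Doing this for each chain, we find $w\in W^\sigma$ such that $w\zeta$ is dominant and $w\gamma^\vee=\gamma^\vee$. The coefficient of $\gamma^\vee$ in $\mu^\diamond-w\zeta$ is the same as in $\mu^\diamond-\nu$, so it is positive. Since $\gamma$ is long, $\langle\beta,\gamma^\vee\rangle\geq-1$ for every positive root $\beta$. Lemma~\ref{weak} gives $w\zeta+\gamma^\vee\in\bar P$. Hence $\zeta+\gamma^\vee$ lies in $Z\cap\bar P$, and it is not orthogonal to $\bar C$.
\end{proof}

\section{The proof for special vertices}\label{vertex}

Let $C$ be a factor of $M$. Write $M_C$ for the corresponding simply connected group and $\cB_C$ for the building of $M_C(E)$, with base vertex $o_C$. Let $W_C$ be the Weyl group of $C$, and let $\lambda_C$ be the coweight of $C$ determined by $\lambda\in X$. For a vertex $v$ of the type of $o_C$ and a special vertex $v'$, we denote their relative position by $\inv(v,v')$. It is a dominant coweight of $C$. The following lemma uses only that $b$ is basic in $M$.

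\begin{lem}\label{factor}
Let $\lambda\in X$ lift $w_M(b)$.
\begin{enumerate}
\item If $\lambda_C\neq0$, there is $v\in M_C(E)o_C$ with $\inv(v,\Phi v)\in\Conv(W_C\lambda_C)$.
\item If $\lambda_C=0$ and $C$ is linear, then $\Phi$ fixes a vertex of $\cB_C$. This vertex is conjugate under $M_C(E)$ to a $\sigma$-invariant vertex of the base alcove.
\end{enumerate}
\end{lem}

\begin{proof}
Since $b$ is basic, $\Phi$ stabilizes an alcove in the building of $M_C(L)$. Its orbits in $\cB_C$ are therefore bounded, and it has a fixed point $y\in\cB_C$ by \cite{BT}, 3.2.4. It acts on the affine Dynkin diagram of $C$ by $\theta=\tau_C\sigma$, where $\tau_C$ is induced by translation by $\lambda_C$. The automorphism $\tau_C$ preserves each component. It fixes all the affine nodes only if $\lambda_C$ is in the coroot lattice, in which case $\tau_C=1$.

(1) The alcoves containing $y$ form a finite $\Phi$-stable residue $R$. Let $J$ be its type. Suppose first that each $\theta$-orbit in $J$ contains a node which is not affine. Apply Lemma~\ref{modp} to a sequence of such nodes. We get an alcove $\bc$ which is joined to $\Phi\bc$ by a gallery using no affine node. So $\bc$ and $\Phi\bc$ have the same vertex $v$ of the type of $o_C$. Now $v$ and $\Phi v$ are special vertices of one alcove $\Phi\bc$, so $\inv(v,\Phi v)$ is minuscule. It is congruent to $\lambda_C$ modulo coroots, and hence lies in $\Conv(W_C\lambda_C)$.

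Otherwise some $\theta$-orbit consists of affine nodes. Since $\sigma$ permutes the affine nodes transitively, this orbit contains all of them and $\tau_C=1$. Apply Lemma~\ref{modp} with one node from each orbit, choosing the affine node in a component on which $\lambda_C$ is nonzero. Let $\bc$ be the resulting alcove and $v$ its vertex of the type of $o_C$. Then $\Phi v$ is the vertex of $\Phi\bc$ of the same type, and the gallery from $\bc$ to $\Phi\bc$ has at most one affine step. So $\inv(v,\Phi v)$ is zero or the coroot of the highest root of the chosen component. This coroot is the least nonzero dominant element of the coroot lattice of that component. In both cases $\inv(v,\Phi v)\in\Conv(W_C\lambda_C)$.

(2) Here $\theta=\sigma$. The building $\cB_C$ is a product of $d$ irreducible buildings, which $\Phi$ permutes cyclically. On the first of them $\Phi^d$ preserves types and fixes a point, so it fixes a vertex $v$. Then $(v,\Phi v,\ldots,\Phi^{d-1}v)$ is a vertex fixed by $\Phi$. Its type is $\sigma$-invariant, so the vertex of the base alcove which has that type is $\sigma$-invariant.
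\end{proof}

\begin{prop}\label{special}
Assume the hypotheses of $(*)$. There is a $\sigma$-invariant special vertex $o'$ of the apartment, with parahoric subgroup $K'$, such that $b$ is $\sigma$-conjugate under $G_{\rm sc}(E)$ to an element of $K'\pi^{\lambda'}K'$ with $\lambda'\in P_\mu$.
\end{prop}

\begin{proof}
Take $\lambda$ as in Proposition~\ref{choice}. After a $\sigma$-conjugation by some $\pi^\eta$ with $\eta\in Q^\vee$, we may assume that $\lambda$ lifts $w_M(b)$. Then one of the two parts of Lemma~\ref{factor} applies to each factor $C$. We $\sigma$-conjugate further by suitable elements of the groups $M_C(E)$, which does not change $w_M(b)$. If $\lambda_C\neq0$, we then have $\inv(o_C,bo_C)\in\Conv(W_C\lambda_C)$. If $\lambda_C=0$, then $b$ fixes a $\sigma$-invariant vertex $v_C$ of the base alcove of $\cB_C$.

In the second case the components of $C$ are of type $A$, so $v_C$ is the sum of a $\sigma$-stable set of fundamental coweights of $C$. Let $o'$ be the sum, over all such $C$, of the fundamental coweights of $\Sigma$ with the same indices. This is a $\sigma$-invariant special vertex. Its image in $\cB_C$ is $v_C$ if $\lambda_C=0$, and $o_C$ otherwise. The Cartan decomposition of $M(E)$ at $o'$ gives $b\in K'\pi^{\lambda'}K'$ with
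\[
\lambda'\in(\lambda+Q_M^\vee)\cap\Conv(W_M\lambda)\subset P_\mu.\qedhere
\]
\end{proof}

\section{The proof for alcoves}\label{alcove}

For $u\in W$, let $\supp(u)\subset\Delta$ be the set of simple roots occurring in a reduced word for $u$. For a sum $\xi$ of simple coroots, let $\supp(\xi)$ be the set of simple roots whose coroots occur in it.

An element $x\in X\rtimes W$ is minimal in $Wx$ exactly when $x\ba$ lies in the dominant chamber. This means that $x=t^\lambda u^{-1}$ with $\lambda$ dominant and $u\alpha>0$ for all positive roots $\alpha$ orthogonal to $\lambda$. We then call $x$ \emph{minimal}. In this case each letter of a reduced word for $u$ lowers $\lambda$ by a positive multiple of its coroot, so
\begin{equation}\label{supp}
\supp(u)=\supp(\lambda-u\lambda).
\end{equation}
For $\lambda=\mu$, the next lemma is contained in the description of $\Adm(\mu)\cap Wt^\mu W$ by He and Lam \cite{HL}.

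\begin{lem}\label{bruhat}
Let $x=t^\lambda u^{-1}$ be minimal, with $\lambda\in P_\mu$. There is $w\in W$ such that $\supp(w)\supset\supp(u)\cup\supp(\mu-\lambda)$ and $vx\in\Adm(\mu)$ for all $v\leq w$.
\end{lem}

\begin{proof}
We will find such a $w$ with $t^\mu w^{-1}$ minimal and $x\leq t^\mu w^{-1}$. The lengths then add in the product $w\cdot t^\mu w^{-1}=t^{w\mu}$, so $vx\leq t^{w\mu}$ for all $v\leq w$.

By a theorem of Stembridge \cite{Ste}, there is a chain of dominant coweights from $\lambda$ to $\mu$ whose successive differences are positive coroots. By induction along this chain we may assume that $\mu=\lambda+\beta^\vee$ with $\beta>0$. Put $n=\langle\beta,\lambda\rangle$.

If $u\beta>0$, then $x\ba$ lies between the walls $\beta=n$ and $\beta=n+1$. Reflecting in the second wall gives $x<t^\mu(us_\beta)^{-1}$. We put $u'=us_\beta$, so that
\[
\mu-u'\mu=(\lambda-u\lambda)+\beta^\vee+(n+1)u\beta^\vee .
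\]
If $u\beta<0$, then $n\geq1$, and $x\ba$ lies between $\beta=n-1$ and $\beta=n$. Reflecting in $\beta=n$ and then in $\beta=n+1$ gives $x<t^\mu u^{-1}$. We put $u'=u$, so that
\[
\mu-u'\mu=(\lambda-u\lambda)+\beta^\vee-u\beta^\vee .
\]
In both cases $\supp(\mu-u'\mu)$ contains $\supp(u)\cup\supp(\beta^\vee)$, by (\ref{supp}). Let $t^\mu w^{-1}$ be the minimal element of $Wt^\mu u'^{-1}$. Passing to minimal coset representatives preserves the Bruhat order, so $x\leq t^\mu w^{-1}$. Also $w\mu=u'\mu$, so (\ref{supp}) gives the claim about $\supp(w)$.
\end{proof}

The decreasing sequence of residues in the next proof is the construction of B\'edard and Lusztig \cite{Lus}, expressed in the building.

\begin{prop}\label{descent}
Let $b\in K\pi^\lambda K$ with $\lambda\in P_\mu$ dominant. Suppose that the Newton point $\nu$ of $b$ satisfies $\mu^\diamond-\nu=\sum c_\alpha\alpha^\vee$ with all $c_\alpha>0$. Then $(\bc,\Phi\bc)$ is admissible for some alcove $\bc$ containing $o$.
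\end{prop}

\begin{proof}
We recall some facts about projections (cf.~\cite{AB}, \S5.3, and \cite{MPW}, Ch.~21). For residues $R_0$ and $R'$, the sets $\pr_{R_0}(R')$ and $\pr_{R'}(R_0)$ are residues, and $\pr_{R_0}$ maps the second bijectively onto the first. For $\bc'\in\pr_{R'}(R_0)$, the distance $x_0=\delta(\pr_{R_0}\bc',\bc')$ is independent of $\bc'$. The bijection takes $r$-adjacent alcoves to $x_0rx_0^{-1}$-adjacent ones.

Let $R_0$ be the finite residue of alcoves containing $o$, and put $\Psi=\pr_{R_0}\circ\,\Phi$. The residues $\Psi^n(R_0)$ decrease, so they become equal to a residue $R$ with $\Psi R=R$. Let $J\subset\Delta$ be its type. Since $R$ and $\Phi R$ have the same cardinality, $\pr_{\Phi R}(R_0)=\Phi R$. Hence $\Psi$ is an automorphism of $R$, and there is $x_0$, minimal in $Wx_0$, with
\begin{equation}\label{gate}
\delta(\bc,\Phi\bc)=\delta(\bc,\Psi\bc)\,x_0\qquad\textrm{for all }\bc\in R.
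\end{equation}
Put $x=x_0\tau$. The permutation $\theta$ of $J$ induced by $\Psi$ is given by $s_{\theta\alpha}=xs_{\sigma\alpha}x^{-1}$. After a $\sigma$-conjugation by an element of $K$, we may assume that $\ba\in R$. Then $b\in IW_JxI$ by (\ref{gate}). So $x$ is a minimal element of $Wt^\lambda W$, say $x=t^\lambda u^{-1}$.

We claim that every $\theta$-orbit in $J$ meets $\supp(u)\cup\supp(\mu-\lambda)$. Suppose that an orbit $O$ does not. For $\alpha\in O$ we have $u(\theta\alpha)=\pm\sigma\alpha$. The coefficient of $\theta\alpha$ in $u(\theta\alpha)$ is $1$, because $\theta\alpha\notin\supp(u)$. Hence $\sigma\alpha=\theta\alpha$, and $O$ is a $\sigma$-orbit. The Levi subgroup $M'$ with simple roots $\Delta\smallsetminus O$ is thus defined over $F$, and $x$ has a representative $\dot x=\pi^\lambda\dot u^{-1}$ with $\dot u\in K\cap M'(E)$.

Write $I=I_1I_{M'}I_2$, where $I_{M'}=I\cap M'(E)$, and $I_1$ and $I_2$ are the intersections of $I$ with the unipotent radicals of the standard parabolic subgroup of $M'$ and of its opposite. Both $I_1$ and $I_2$ are normalized by $K\cap M'(E)$. Since $\lambda$ is dominant, we can number them so that $\dot x$ lies in
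\[
S=\{m\in M'(E): mI_1m^{-1}\subset I_1,\ m^{-1}I_2m\subset I_2\}.
\]
This is a $\sigma$-stable semigroup containing $I_{M'}$, and $mIm'\subset ImI_{M'}m'I$ for $m,m'\in S$. Moreover $W_Jx=xW_{\sigma J}$ and $x$ is minimal in this coset, so that
\[
IW_JxI=(IW_JI)(IxI)=(IxI)(IW_{\sigma J}I).
\]
Combining these facts, we obtain
\[
b\sigma(b)\cdots\sigma^{n-1}(b)\in(IW_JI)(IxI)(I\sigma(x)I)\cdots(I\sigma^{n-1}(x)I).
\]
Each element of the right hand side lies in $Km_nK$ for some $m_n\in M'(E)$ with $w_{M'}(m_n)=\lambda+\sigma\lambda+\cdots+\sigma^{n-1}\lambda$.

Let $\omega$ be the sum of the fundamental weights indexed by $O$. It is dominant and $\sigma$-invariant, and it vanishes on $Q^\vee_{M'}$. The Cartan decomposition of $m_n$ in $M'(E)$ therefore gives $\langle\omega,\lambda_n\rangle\geq n\langle\omega,\lambda\rangle$, with $\lambda_n$ as in the introduction. In the limit,
\[
\langle\omega,\nu\rangle\geq\langle\omega,\lambda\rangle=\langle\omega,\mu\rangle=\langle\omega,\mu^\diamond\rangle .
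\]
This contradicts $\sum_{\alpha\in O}c_\alpha>0$, and the claim follows.

Now take $w$ as in Lemma~\ref{bruhat}. Delete from a reduced word for $w$ all letters which are not in $J$. By the claim, the remaining sequence meets every $\theta$-orbit. Lemma~\ref{modp} gives $\bc\in R$ for which $v=\delta(\bc,\Psi\bc)$ is the product of a subword. Thus $v\leq w$, and $\delta(\bc,\Phi\bc)\tau=vx\in\Adm(\mu)$ by (\ref{gate}).
\end{proof}

The conclusion of $(*)$ does not involve the vertex $o$, and it is unchanged by $\sigma$-conjugation under $G_{\rm sc}(E)$. We may therefore take the vertex $o'$ of Proposition~\ref{special} as origin and apply Proposition~\ref{descent}. This proves $(*)$, and with it both results stated in the introduction.

\section{Single double cosets}\label{single}

For minuscule $\mu$ the main result concerns one double coset. We spell out the case of polarized Dieudonn\'e modules. The corresponding global question for abelian varieties over finite fields is studied by Howe \cite{How}.

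\begin{cor}
Let $D$ be a symplectic space over $E$. Let $\varphi$ be a $\sigma$-linear bijection of $D$, with slopes in $[0,1]$, such that $\langle\varphi x,\varphi y\rangle=\pi\,\sigma\langle x,y\rangle$. Then $D$ contains a self-dual $\mathcal O_E$-lattice $\Lambda$ with $\pi\Lambda\subset\varphi\Lambda\subset\Lambda$.
\end{cor}

\begin{proof}
Take $G=GSp_{2n}$ and $\mu=(1^n,0^n)$, and write $\varphi=b\sigma$. Condition $(i)$ holds. Since $\sigma$ acts trivially on $X$, every $\sigma$-conjugate $b'$ of $b$ in $M(E)$ has $w_H(b')=\mu$. In particular $w_M(b)$ has a lift orthogonal to $\Delta_0$. As $\Delta_0$ is orthogonal to $\mu$, its factors are linear. By Lemma~\ref{factor}(2), $\Phi$ fixes a vertex of the building of $M_0(E)$. The group $M(E)$ is transitive on these vertices, because $X$ maps onto the coweight lattice. So $(ii)$ holds, and we obtain a lattice $\Lambda$ with $\pi\Lambda\subset\varphi\Lambda\subset\Lambda$ which is self-dual up to a scalar. For a suitable $j\in\mathbb Z$, the lattice $\varphi^j\Lambda$ is self-dual.
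\end{proof}

Next we show that the main result cannot be simplified, however large $E$ is.

\begin{prop}\label{counter}
Let $G$ be split and adjoint of type $B_2$, $D_4$, or $G_2$, with highest root $\tilde\alpha$. For every $E$ there is $b\in G(E)$, $\sigma$-conjugate to $1$ in $G(L)$, whose $\sigma$-conjugacy class in $G(E)$ meets $K\pi^\lambda K$ only if $\lambda\in W\tilde\alpha^\vee+2X$.
\end{prop}

Since $\tilde\alpha^\vee\notin2X$, this class misses $K\pi^\mu K$ for every $\mu\in2X$. Taking $\mu=0$ shows that $(ii)$ cannot be omitted. Taking $\mu=2\tilde\alpha^\vee$, for which $\Delta_0$ is empty, shows that $K_{\leq\mu}$ cannot be replaced by $K\pi^\mu K$.

\begin{proof}
Let $k$ be the residue field of $E$, let $q$ be the order of the residue field of $F$, and put $y=\frac12\tilde\alpha^\vee$. The roots which are integral at $y$ are $\pm\tilde\alpha$ and those orthogonal to $\tilde\alpha$. In our three cases they form a system of type $A_1^r$, where $r$ is the rank of $G$. So the space of directions at $y$ is the join of $r$ copies of $\mathbb P^1(k)$.

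Choose $a\in k$ which is not of the form $-t^q-t^{-1}$ with $t\in k^\times$. Then $t\mapsto-1/(t^q+a)$ has no fixed point on $\mathbb P^1(k)$. Choose $b$ in the parahoric subgroup of $y$ so that $\Phi$ acts by this map on each copy. By Lang's theorem, $b$ is $\sigma$-conjugate to $1$ in $G(L)$. By construction, $\Phi$ takes every direction at $y$ to an antipodal one. Hence $y$ is the midpoint of the geodesic from $v$ to $\Phi v$, for every $v\in G(E)o$. The vector from $v$ to $y$ lies in $Wy+X$, so $\inv(v,\Phi v)\in W\tilde\alpha^\vee+2X$.
\end{proof}

For $GL_n$, by contrast, the converse for single double cosets holds over $E$ exactly when $s\geq n$. This follows from the next proposition, applied to $b=1$ for necessity.

\begin{prop}
Let $G=GL_n$ and $(D,\varphi)=(E^n,b\sigma)$. The $\sigma$-conjugacy class of $b$ in $G(E)$ meets $K\pi^\mu K$ for every $\mu$ satisfying Mazur's inequality if and only if every eigenspace of the linear map $\varphi^s$, over an algebraic closure $\bar F$, has dimension at most $s$.
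\end{prop}

\begin{proof}
We use Proposition~1.3 of \cite{FR}, which rests on a theorem of Laffaille and holds over any perfect residue field. It says that the class meets $K\pi^\mu K$ if and only if $D$ has an admissible filtration with jumps $\mu_1\geq\cdots\geq\mu_n$. Admissible means that on each subisocrystal the sum of the induced jumps is at most the sum of the slopes, with equality for $D$.

The space $D\otimes_F\bar F$ is a sum of $s$ spaces which $\varphi$ permutes cyclically. Identify them with one of them, $V$, by powers of $\varphi$. A vector generates the isocrystal $D$ exactly when its $s$ components generate $V$ under $\varphi^s$. This condition is Zariski open and $F$ is infinite. So $D$ has a cyclic vector if and only if all eigenspaces have dimension at most $s$. The same criterion applies to the dual of $D$.

Suppose that $v$ is cyclic, and filter $D$ by giving $\varphi^{i-1}v$ the weight $\mu_i$. Let $D'$ be a subisocrystal of dimension $d$. The vectors $v,\ldots,\varphi^{n-d-1}v$ map to a basis of $D/D'$, so the jumps induced on $D'$ are the $d$ smallest entries of $\mu$. By Mazur's inequality their sum is at most the sum of any $d$ slopes. The filtration is thus admissible.

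If some eigenspace has dimension greater than $s$, then the dual of $D$ has no cyclic vector. So every hyperplane of $D$ contains a nonzero subisocrystal. Choose $\mu$ satisfying Mazur's inequality with $\mu_{n-1}$ greater than all the slopes. In a filtration with jumps $\mu$, the step of index $\mu_{n-1}$ contains a hyperplane, and a nonzero subisocrystal in that hyperplane violates admissibility.
\end{proof}

\end{document}
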